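# A short proof of the multiplier theorem for sub-Laplacians with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spectral multiplier theorem of Martini, Ottazzi and Vallarino for sub-Laplacians with drift on Lie groups, including both endpoints. Beyond textbook facts, it uses only the classical Calderón–Zygmund theorem and Stein's interpolation theorem on Lebesgue spaces. It needs no interpolation theory of Sobolev, holomorphic or Hardy spaces, and no Paley–Wiener theory. The argument also gives weak type $(1,1)$, and a few more lines lower one of the smoothness thresholds.

## 1. Introduction

### The theorem

Let $G$ be a connected Lie group with right Haar measure $\mu$. Let $X_1,\dots,X_\nu$ be left-invariant vector fields satisfying Hörmander's condition, and put $\Delta=-\sum X_i^2$. Write $\varrho$ for the Carnot–Carathéodory distance, $B(x,r)$ for its closed balls, and $|x|=\varrho(x,e)$. Fix a nontrivial positive character $\chi$ of $G$ and set
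$$
X=\sum_i d\chi_e(X_i)X_i,\qquad b=\tfrac12\Big(\sum_i d\chi_e(X_i)^2\Big)^{1/2},\qquad d\mu_X=\chi\,d\mu .
$$
The operators $D=\sqrt\Delta$ and $D_X=\sqrt{\Delta-X-b^2}$ are self-adjoint on $L^2(\mu)$ and $L^2(\mu_X)$ respectively. Let $\mathcal K_F$ be the convolution kernel of $F(D)$, so that
$$
F(D)f(x)=f*\mathcal K_F(x)=\int f(xy^{-1})\,\mathcal K_F(y)\,d\mu(y).
$$
Function spaces on $G$ are taken with respect to $\mu_X$ unless $\mu$ is displayed.

An *atom* is a function $a$ supported in a ball $B$ of radius $r\le1$, with $\|a\|_2\le\mu_X(B)^{-1/2}$, and with $\int a\,d\mu_X=0$ if $r<1$. The space $\mathfrak h^1$ consists of the sums $\sum c_ia_i$ of atoms with $\sum|c_i|<\infty$, normed by the infimum of $\sum|c_i|$. This is the definition of Meda and Volpi [MV], on which [MOV] relies. (The arXiv version of [MOV] omits the requirement that atoms without cancellation have radius exactly $1$.) The space $\mathfrak{bmo}$ has the norm
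$$
\sup_{r_B\le1}\Big(\frac1{\mu_X(B)}\int_B|g-g_B|^2d\mu_X\Big)^{1/2}+\sup_{r_B=1}\Big(\frac1{\mu_X(B)}\int_B|g|^2d\mu_X\Big)^{1/2},
$$
where $r_B$ is the radius of $B$ and $g_B$ is the mean of $g$ on $B$.

On the real line, put $\langle\lambda\rangle=1+|\lambda|$ and $\hat F(t)=\int F(\lambda)e^{-it\lambda}d\lambda$, and let $H^s_q$ be the Bessel potential space. Fix a smooth $\psi\ge0$ supported in $[1/4,4]$ with $\sum_{k\in\mathbb Z}\psi(2^k\lambda)=1$ for $\lambda>0$. Put $\psi_k=\psi(|\cdot|)$ for $k\ge1$ and $\psi_0=1-\sum_{k\ge1}\psi_k(2^{-k}\cdot)$, and define
$$
\|F\|_{s,q}=\sup_{k\ge0}\|\psi_k\,F(2^k\cdot)\|_{H^s_q}.
$$
This is the norm of the space called $\mathbf H^{s,-1/q}_{q,\infty}$ in [MOV].

**Hypotheses.** There are $\wp\in[2,\infty)$, $\sigma>1/\wp$, $\varsigma,\varkappa\ge0$ and $W>0$ with the following properties. For all even $F$ with $\operatorname{supp}\hat F\subset[-2,2]$,
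$$
\sup_{|y|\le1}\int_{|x|\ge2|y|}|\mathcal K_F(xy)-\mathcal K_F(x)|\,d\mu(x)\lesssim\|F\|_{\sigma,\wp},\tag{A}
$$
$$
\sup_{0<r\le1}\ r\int_{|x|\ge r}|\mathcal K_F|\,d\mu\lesssim\|F\|_{\sigma,\wp}.\tag{B}
$$
For all integers $h\ge3$ and all even $F$ with $\operatorname{supp}\hat F\subset\{h-2\le|t|\le h\}$,
$$
\|\chi^{1/2}\mathcal K_F\|_{L^1(\mu)}\lesssim e^{Wh}h^{\varsigma}\,\|\langle\cdot\rangle^{\varkappa}F\|_\wp.\tag{C}
$$

**Theorem 1** ([MOV, Theorem 3.1]). *Assume (A), (B) and (C). Let $p\in[1,\infty]\setminus\{2\}$, $\theta=|2/p-1|$, $q=\wp/\theta$ and*
$$
s>\theta\max\{\sigma,\ \varsigma+1,\ \varkappa+1/\wp\}.\tag{1}
$$
*Let $M$ be even, continuous and of at most polynomial growth on the strip $|\operatorname{Im}z|\le\theta W$, and holomorphic in its interior. Suppose that $m=M(\cdot-i\theta W)$ satisfies $\|m\|_{s,q}<\infty$. Then $M(D_X)$ extends to a bounded operator*

- *from $\mathfrak h^1$ to $L^1$ if $p=1$;*
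- *from $L^\infty$ to $\mathfrak{bmo}$ if $p=\infty$;*
- *on $L^p$ if $1<p<\infty$.*

### Previous work

Hebisch, Mauceri and Meda [HMM] proved a theorem of this kind on groups of polynomial growth, with a smoothness order independent of $p$. Theorem 1 is due to Martini, Ottazzi and Vallarino, and theirs is the only proof I know. It builds on the function spaces that Anker [An] developed for symmetric spaces. Garg and Singh [GS] recently followed the same scheme on Métivier groups, with better kernel estimates.

### What is new

The contribution is a proof of Theorem 1 that dispenses with this function space theory. The main observation is as follows. If $\hat\phi$ has compact support in the positive half-line, then the complex translate $\phi(\cdot+izW)$ has Fourier transform $e^{-zWt}\hat\phi(t)$. For $\operatorname{Re}z=0$ it is a real translate, so its $L^1$ norm is unchanged. For $\operatorname{Re}z=1$ it carries exactly the decay that cancels the factor $e^{Wh}$ in (C). Convolving it with complex powers of a Littlewood–Paley piece of $m$ gives an explicit analytic family. This one family accounts for both the width $\theta W$ and the exponent $q$.

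The table compares the two proofs, using the numbering of the arXiv version of [MOV].

| Used in [MOV] | Used here |
|---|---|
| Anker's holomorphic spaces and their interpolation (Lemma 2.11) | The contour shift (6) and the family (8) |
| The $L^q$ Paley–Wiener estimates (Lemma 2.12) | Young's inequality |
| Anker's weighted Sobolev spaces, their upper and lower complex interpolation, and nine embeddings (Lemmas 2.9, 2.10) | The elementary estimates (5) and (11), and complex powers |
| A boundedness criterion, duality and complex interpolation for $\mathfrak h^1$ (Proposition 2.7, Theorem 2.8, [MV]) | The classical Calderón–Zygmund theorem on one ball |

We keep the splitting into a local and a global part [CGT, An, HMM, MOV], for which the hypotheses were designed. The kernel computation that opens Section 3 is also that of [MOV]. Complex powers are Thorin's device, and their use for Hörmander multipliers goes back to Calderón and Torchinsky [CT].

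The proof occupies Sections 3 and 4. Section 5 is not needed for Theorem 1. It shows that $\varsigma+1$ can be lowered to $\varsigma+1-1/\wp$ in (1), and that (B) is redundant.

## 2. Standard facts

Write $N_p(F)=\|F(D_X)\|_{L^p\to L^p}$. The spectral theorem gives $N_2(F)\le\|F\|_\infty$. If $F=\sum F_j$ pointwise with uniformly bounded partial sums, then $\sum F_j(D_X)$ converges strongly on $L^2$, so $N_p(F)\le\sum N_p(F_j)$ by Fatou's lemma.

**The group.** The metric $\varrho$ is left-invariant and geodesic, and its balls are compact. For some $d_0$ we have $\mu(B(e,r))\approx r^{d_0}$ when $r\le1$ [VSC]. Left translations multiply $\mu_X$ by constants, so $\mu_X$ is doubling on balls of bounded radius. By finite propagation speed [Me], $\mathcal K_F$ is supported in $B(e,2)$ if $F$ is even and $\operatorname{supp}\hat F\subset[-2,2]$.

We have $F(D_X)=\chi^{-1/2}F(D)\chi^{1/2}$ [HMM]. Hence
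$$
F(D_X)f=f*(\chi^{-1/2}\mathcal K_F),\qquad N_1(F)\le\|\chi^{1/2}\mathcal K_F\|_{L^1(\mu)}.\tag{2}
$$
Since $D_X$ is self-adjoint and commutes with complex conjugation, $F(D_X)$ is its own transpose for the pairing $\int fg\,d\mu_X$.

**Sobolev spaces on the line** (see [BL, Chapter 6]). Let $1<q<\infty$ and $s>0$. The space $H^s_q$ embeds in the bounded continuous functions if $s>1/q$. Multiplication by a test function is bounded on $H^s_q$. For $\delta>0$, the map $f\mapsto f(\delta\cdot+c)$ has norm $\lesssim\max(\delta,1/\delta)^{s+1}$ on $H^s_q$.

Fix an even $\eta$ such that $\hat\eta$ is smooth, supported in $[-2,2]$ and equal to $1$ on $[-1.8,1.8]$. Put
$$
\eta_j=2^j\eta(2^j\cdot),\qquad\beta_0=\eta,\qquad\beta_j=\eta_j-\eta_{j-1}\quad(j\ge1).
$$
Then $\eta_{j+1}*\beta_j=\beta_j$. For $j\ge1$, $\hat\beta_j$ is supported where $0.9\le2^{-j}|t|\le2$. For bounded continuous $f$ we have $f=\sum_j\beta_j*f$ pointwise, with partial sums bounded by $\|\eta\|_1\|f\|_\infty$. The Bernstein inequalities state that
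$$
\|\beta_j*f\|_q\lesssim2^{-js}\|f\|_{H^s_q},\qquad\|\eta_j*f\|_{H^s_q}\lesssim2^{js}\|f\|_q.\tag{3}
$$

**The Calderón–Zygmund theorem** ([CW, Chapter III], [GLY]). Let $T$ be a bounded operator on $L^2$ of a doubling metric measure space. Suppose that off the diagonal it has a locally integrable kernel $K$ with
$$
\sup_{y,c}\int_{\varrho(x,c)\ge2\varrho(y,c)}|K(x,y)-K(x,c)|\,dx<\infty.\tag{4}
$$
Then $T$ is of weak type $(1,1)$. The bound depends only on the doubling constant, $\|T\|_{2\to2}$ and the supremum in (4).

**Stein's interpolation theorem** [St], in the case we need. Let $F_z(\lambda)$, $0\le\operatorname{Re}z\le1$, be uniformly bounded, Borel in $\lambda$, continuous in $z$, and holomorphic in $z$ in the open strip. Let $1\le p_1<2$ and $\gamma\ge0$, and suppose that
$$
\|F_{iy}\|_\infty\le A_0,\qquad N_{p_1}(F_{1+iy})\le A_1\langle y\rangle^\gamma\qquad(y\in\mathbb R).
$$
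Then $N_p(F_\tau)\le C_\gamma A_0^{1-\tau}A_1^\tau$ whenever $0<\tau\le1$ and $1/p=(1-\tau)/2+\tau/p_1$. The case $\tau=1$ is trivial.

For a bounded function $g$ we write $g^{[z]}=|g|^{z-1}g$, with value $0$ where $g=0$. This is entire in $z$, and $g^{[1]}=g$. It is uniformly bounded when $\operatorname{Re}z$ ranges over a bounded subset of $[0,\infty)$. Finally, $Ef(\lambda)=\frac12(f(\lambda)+f(-\lambda))$ denotes the even part of $f$.

## 3. The consequence of (A) and (B)

**Lemma 2.** *Let $F$ be even, with $\operatorname{supp}\hat F\subset[-2,2]$ and $\|F\|_{\sigma,\wp}\le1$. Then $T=F(D_X)$ satisfies $\|Ta\|_1\lesssim1$ for all atoms $a$, is of weak type $(1,1)$, and is bounded on $L^{p_1}$ for $1<p_1\le2$. All bounds are independent of $F$.*

*Proof.* Since $\sigma>1/\wp$, we have $N_2(F)\lesssim1$. Put $\ell=\chi^{-1/2}\mathcal K_F$, which is supported in $B(e,2)$. The kernel $K$ of $T$ with respect to $\mu_X$ is symmetric, so (2) gives $K(x,y)\,d\mu_X(x)=\ell(x^{-1}y)\,d\mu(x^{-1})$. With $w=x^{-1}c$ and $v=c^{-1}y$, the integral in (4) becomes
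$$
\int_{|w|\ge2|v|}|\ell(wv)-\ell(w)|\,d\mu(w).
$$
If $|v|\le1$, the integrand is $\lesssim|\mathcal K_F(wv)-\mathcal K_F(w)|+|v|\,|\mathcal K_F(w)|$, because $\chi^{-1/2}$ is bounded and Lipschitz on $B(e,4)$. If $|v|>1$, the integral is at most $2\int_{|w|\ge1}|\ell|\,d\mu$. In both cases (A) and (B) bound it by a constant, so (4) holds.

Let $a$ be an atom supported in $B(c,r)$. The integral of $|Ta|$ over $B(c,3r)$ is $\lesssim1$ by Cauchy–Schwarz and local doubling. The integral over the complement vanishes if $r=1$. If $r<1$, it is $\lesssim1$ by (4) and the cancellation of $a$.

The ball $Y=B(e,3)$ is a doubling space. Indeed, for $x\in Y$ and $r\le6$, the set $Y\cap B(x,r)$ contains a ball of $G$ of radius $r/2$. Its centre lies on a geodesic from $x$ to $e$, at distance $\min(r/2,|x|)$ from $x$.

If $f$ is supported in $B(e,1)$, then $Tf$ is supported in $Y$. So the Calderón–Zygmund theorem on $Y$ gives the weak type estimate for such $f$. By left invariance it holds, with the same constant, for $f$ supported in any unit ball.

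For general $f$, take a maximal $1$-separated set $\{x_i\}$ and split $f$ into disjointly supported pieces $f_i$ living in $B(x_i,1)$. By local doubling, the balls $B(x_i,3)$ overlap at most $L$ times for some $L$. Thus $\{|Tf|>t\}\subset\bigcup_i\{|Tf_i|>t/L\}$, and summing over $i$ gives weak type $(1,1)$. Marcinkiewicz interpolation gives the $L^{p_1}$ bounds. ∎

## 4. Proof of Theorem 1

Assume until §4.3 that $1\le p<2$, so that $1/p=(1-\theta)/2+\theta$. Normalize $\|m\|_{s,q}\le1$ and write
$$
m=\sum_{k\ge0}u_k(2^{-k}\cdot),\qquad u_k=\psi_k\,m(2^k\cdot).
$$
The $u_k$ are supported in $[-4,4]$. They are uniformly bounded, since $s>\theta\sigma>1/q$. For each $\gamma\ge0$,
$$
\|\langle\cdot\rangle^\gamma(\beta_j*u_k)\|_q\lesssim2^{-js}\qquad(j,k\ge0).\tag{5}
$$
On $[-8,8]$ this follows from (3). Elsewhere it follows from $|\beta_j*u_k(\lambda)|\lesssim_N2^j(2^j|\lambda|)^{-N}$, which holds for every $N$.

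As $m$ is bounded and $M$ is even, $M$ is bounded on the strip by the Phragmén–Lindelöf principle. If $\hat\varphi\in C_c^\infty$, then $\varphi$ is entire and decays rapidly in horizontal strips, so Cauchy's theorem gives
$$
\varphi*M=\varphi(\cdot+i\theta W)*m\quad\text{on }\mathbb R.\tag{6}
$$
This is all we need from holomorphy. We split $M$ on $\mathbb R$ into a local and a global part:
$$
M=\eta*M+\sum_{j\ge1}\beta_j*M.
$$

### 4.1. The global part

Fix $j\ge1$ and put
$$
g=2^{js}\beta_j*m=2^{js}\sum_{k\ge0}(\beta_{j+k}*u_k)(2^{-k}\cdot).
$$
By (5), and because $s>\theta\varkappa+1/q$,
$$
\|\langle\cdot\rangle^{\theta\varkappa}g\|_q\lesssim\sum_{k\ge0}2^{k(\theta\varkappa+1/q-s)}\lesssim1.\tag{7}
$$

Choose $\phi$ with $\hat\phi$ smooth, supported in $[0.8,3]$ and equal to $2$ on $[0.9,2]$. Then $\phi_j=2^j\phi(2^j\cdot)$ satisfies $(E\phi_j)*\beta_j=\beta_j$. Define
$$
F_z=E\big(\phi_j(\cdot+izW)*g^{[z/\theta]}\big),\qquad0\le\operatorname{Re}z\le1.\tag{8}
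$$
This family is holomorphic in $z$. It is uniformly bounded, because $g$ is bounded and $\|\phi_j(\cdot+izW)\|_1$ is a continuous function of $\operatorname{Re}z$ alone. We examine it at $z=\theta$ and on the two edges.

*At $z=\theta$.* By (6), and since $\beta_j*M$ is even,
$$
F_\theta=2^{js}E(\phi_j*\beta_j*M)=2^{js}\beta_j*M.
$$

*At $z=iy$.* The translation is real and $|g^{[z/\theta]}|\le1$, so $\|F_{iy}\|_\infty\le\|\phi\|_1$.

*At $z=1+iy$.* Put $V=\phi_j(\cdot-yW)*g^{[z/\theta]}$. Since $\langle\lambda+\lambda'\rangle\le\langle\lambda\rangle\langle\lambda'\rangle$, Young's inequality and (7) give
$$
\|\langle\cdot\rangle^\varkappa V\|_\wp\le\|\langle\cdot\rangle^\varkappa\phi_j(\cdot-yW)\|_1\,\|\langle\cdot\rangle^{\theta\varkappa}g\|_q^{1/\theta}\lesssim\langle y\rangle^\varkappa.
$$
Take a smooth $\omega$ supported in $[-0.6,0.6]$ with $\sum_{n\in\mathbb Z}\omega(t-n)=1$. Define the Schwartz function $P$ by $\hat P(t)=\omega(t)e^{-Wt}$, and let $P_n(\lambda)=e^{in\lambda}P(\lambda)$. On the interval $[1.6,\,3\cdot2^j]$, which contains the support of $\hat\phi_j$, we have $e^{-Wt}=\sum_{n=2}^{3\cdot2^j}e^{-Wn}\hat P_n(t)$. Therefore
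$$
F_{1+iy}=\sum_{n=2}^{3\cdot2^j}e^{-Wn}E(P_n*V).
$$
Hypothesis (C) applies to the $n$th term with $h=n+1$. Using (2), then $|P_n|=|P|$ and Young's inequality, we obtain
$$
N_1(F_{1+iy})\lesssim2^{j\varsigma}\sum_{n=2}^{3\cdot2^j}\|\langle\cdot\rangle^\varkappa(P_n*V)\|_\wp\lesssim2^{j(\varsigma+1)}\langle y\rangle^\varkappa.\tag{9}
$$

Stein's theorem with $p_1=1$ and $\tau=\theta$ now gives $N_p(F_\theta)\lesssim2^{j\theta(\varsigma+1)}$. Since $s>\theta(\varsigma+1)$,
$$
N_p(M-\eta*M)\lesssim\sum_{j\ge1}2^{j(\theta(\varsigma+1)-s)}<\infty.\tag{10}
$$
This includes the case $p=1$.

### 4.2. The local part

Choose test functions $\zeta_0$ and $\zeta_1=\zeta_2=\cdots$ with $\zeta_k=1$ on $\operatorname{supp}\psi_k$ and $0\notin\operatorname{supp}\zeta_1$. For a uniformly bounded sequence of functions $f=(f_k)_{k\ge0}$, put
$$
Sf=\sum_k(\zeta_kf_k)(2^{-k}\cdot),\qquad\Lambda f=E\big(\eta(\cdot+i\theta W)*Sf\big).
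$$
The function $\Lambda f$ is even, and its Fourier transform is supported in $[-2,2]$. For $u=(u_k)$ we have $Su=m$, so $\Lambda u=\eta*M$ by (6). We claim that
$$
\|\Lambda f\|_\infty\lesssim\sup_k\|f_k\|_\infty,\qquad\|\Lambda f\|_{\sigma,\wp}\lesssim\sup_k\|f_k\|_{H^\sigma_\wp}.\tag{11}
$$
The first bound holds because the supports of the terms of $Sf$ have bounded overlap. For the second, write
$$
\psi_l(\lambda)\,Sf(2^l\lambda-x)=\sum_k\psi_l(\lambda)\,(\zeta_kf_k)(2^{l-k}\lambda-2^{-k}x).
$$
Where the $k$th term is nonzero, $\langle2^l\lambda\rangle\approx2^l$ and $\langle2^l\lambda-x\rangle\approx2^k$. So only terms with $2^{|k-l|}\lesssim\langle x\rangle$ occur, and each has $H^\sigma_\wp$ norm $\lesssim2^{|k-l|(\sigma+1)}\|f_k\|_{H^\sigma_\wp}$. Hence
$$
\|Sf(\cdot-x)\|_{\sigma,\wp}\lesssim\langle x\rangle^{\sigma+1}\sup_k\|f_k\|_{H^\sigma_\wp}.
$$
Integrating against the Schwartz function $\eta(x+i\theta W)$ proves (11).

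*The case $p=1$.* Here $q=\wp$ and $s>\sigma$, so (11) gives $\|\eta*M\|_{\sigma,\wp}\lesssim1$. Thus Lemma 2 applies to $\eta*M$.

*The case $1<p<2$.* The strict inequality $s>\theta\sigma$ lets us interpolate from an exponent $p_1>1$ instead of from $\mathfrak h^1$. Choose $\tau\in(\theta,1)$ with $\tau\sigma<s$, and put $1/p_1=1/2+\theta/(2\tau)$. Then $1<p_1<2$ and $1/p=(1-\tau)/2+\tau/p_1$.

Fix $j\ge0$ and put $g_k=2^{js}\beta_j*u_k$. Since $\wp/\tau<q$, Hölder's inequality and (5) give $\|g_k\|_{\wp/\tau}\lesssim\|\langle\cdot\rangle g_k\|_q\lesssim1$. Consider the uniformly bounded holomorphic family
$$
F_z=\Lambda\Big(\big(\eta_{j+1}*g_k^{[z/\tau]}\big)_{k\ge0}\Big).
$$
By (11), $\|F_{iy}\|_\infty\lesssim1$. By Lemma 2, (11) and (3),
$$
N_{p_1}(F_{1+iy})\lesssim\|F_{1+iy}\|_{\sigma,\wp}\lesssim2^{j\sigma}\sup_k\|g_k\|_{\wp/\tau}^{1/\tau}\lesssim2^{j\sigma}.
$$
Stein's theorem gives $N_p(F_\tau)\lesssim2^{j\tau\sigma}$, and $F_\tau=2^{js}\Lambda\big((\beta_j*u_k)_k\big)$. The series $\sum_j\Lambda\big((\beta_j*u_k)_k\big)$ converges pointwise to $\Lambda u=\eta*M$, with uniformly bounded partial sums. Therefore
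$$
N_p(\eta*M)\lesssim\sum_{j\ge0}2^{j(\tau\sigma-s)}<\infty.\tag{12}
$$

### 4.3. Conclusion

Let $T=M(D_X)$. For $1<p<2$, add (10) and (12). The case $2<p<\infty$ follows because $T$ is its own transpose and conjugate exponents have the same $\theta$.

Let $p=1$. By (10) and Lemma 2, $T$ is of weak type $(1,1)$ and $\|Ta\|_1\lesssim1$ for all atoms. In particular, $T$ extends continuously from $L^1\cap L^2$ to a map $L^1\to L^{1,\infty}$. An atomic decomposition $f=\sum c_ia_i$ converges in $L^1$, so $Tf=\sum c_iTa_i$ in measure. Hence $\|Tf\|_1\lesssim\sum|c_i|$, which is the $\mathfrak h^1\to L^1$ bound.

Let $p=\infty$. The hypothesis on $M$ is the same as for $p=1$. Every compactly supported $f\in L^2$ is a finite combination of atoms on unit balls. So for $g\in L^\infty$, the identity
$$
\int f\,Tg\,d\mu_X=\int g\,Tf\,d\mu_X\qquad\text{for all such }f
$$
defines $Tg\in L^2_{\rm loc}$, consistently with $T$ on $L^2\cap L^\infty$. By $L^2$ duality on each ball,
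$$
\|Tg\|_{\mathfrak{bmo}}\le2\sup_{a\text{ atom}}\Big|\int a\,Tg\,d\mu_X\Big|\lesssim\|g\|_\infty.
$$
This proves Theorem 1. ∎

## 5. Two by-products

**Proposition 3.** *Theorem 1 remains true with $\varsigma+1-1/\wp$ in place of $\varsigma+1$ in (1).*

*Proof.* Only the last inequality in (9) needs improving. We use the classical pointwise bound for the square function over equally spaced frequencies (see [RdF]).

Up to a constant factor, the numbers $P_n*V(\lambda)$ are the Fourier coefficients of the $2\pi$-periodization of $x\mapsto P(x)V(\lambda-x)$. The periodization of $|P|$ is bounded, so Parseval's identity and Cauchy–Schwarz give $\sum_n|P_n*V|^2\lesssim|P|*|V|^2$. Since $\wp\ge2$,
$$
\sum_n|P_n*V|^\wp\lesssim\big(|P|*|V|^2\big)^{\wp/2}\lesssim|P|*|V|^\wp.
$$
Integrating against $\langle\lambda\rangle^{\varkappa\wp}$ gives $\sum_n\|\langle\cdot\rangle^\varkappa(P_n*V)\|_\wp^\wp\lesssim\langle y\rangle^{\varkappa\wp}$. By Hölder's inequality, the sum over $n$ in (9) is therefore $\lesssim2^{j(1-1/\wp)}\langle y\rangle^\varkappa$. ∎

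For example, suppose that the hypotheses hold with $\wp=2$, every $\sigma>d/2$ and every $\varsigma=\varkappa>(d-1)/2$. Then Theorem 1 requires $s>(d+1)|1/p-1/2|$, while Proposition 3 requires only $s>d\,|1/p-1/2|$. These are the parameters in the kernel estimates of Garg and Singh for Métivier groups of dimension $d$ [GS, Claims 1–3], and the second threshold is the one they ask about.

**Proposition 4.** *Hypothesis (A) implies (B).*

*Proof.* The function $\alpha=(2b)^{-1}\log\chi$ is a homomorphism $G\to\mathbb R$ whose horizontal gradient has length $1$. Hence $|\alpha(x)|\le|x|$. Given $0<r\le1$, put $y=\exp(rX/(8b))$, so that $\alpha(y)=|y|=r/4$. If $|x|\ge r$ and $\alpha(x)\ge0$, then for all $n\ge0$
$$
|xy^n|\ge\max\{nr/4,\ r-nr/4\}\ge2|y|.
$$
Moreover $\mathcal K_F(xy^n)=0$ for $n>8/r$, by finite propagation speed. So for these $x$,
$$
|\mathcal K_F(x)|\le\sum_{0\le n\le8/r}|\mathcal K_F(xy^{n+1})-\mathcal K_F(xy^n)|.
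$$
By the right invariance of $\mu$ and (A), the integral over these $x$ is $\lesssim r^{-1}\|F\|_{\sigma,\wp}$. Where $\alpha(x)<0$, use $y^{-1}$ in place of $y$. ∎
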